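\documentclass[12pt,letterpaper]{amsart}

\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{hyperref}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}

\numberwithin{equation}{section}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\Bl}{\operatorname{Bl}}
\newcommand{\Area}{\operatorname{Area}}

\title{An elementary proof of the non-existence of negative curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gonz\'alez-Anaya, Gonz\'alez and Karu found an infinite family of toric surfaces of Picard number one whose blowups at a general point contain no negative curve. We give a short proof of their theorem. The obstructions to lifting a curve from characteristic $2$ are restricted to one parametrized rational curve, where they are detected by comparing degrees of polynomials in one variable. The proof uses neither sheaf cohomology nor a computer.
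\end{abstract}

\maketitle

\section{Introduction}

A triangle $\Delta\subseteq\RR^2$ with rational vertices determines a projective toric surface $X_\Delta$ of Picard number one. We blow up a point $e$ of its open torus, which after a translation is $(1,1)$, and write $X$ for the resulting surface and $E$ for the exceptional curve. An irreducible curve $C\neq E$ in $X$ with $C^2\leq 0$ is called a negative curve. When such a curve exists, it spans the cone of curves of $X$ together with $E$. Gonz\'alez-Anaya, Gonz\'alez and Karu showed that it need not exist. The purpose of this article is to give an elementary proof of their result.

\begin{theorem}[{\cite[Theorem~1.1]{GGK}}] \label{thm-main}
Suppose that $\alpha\in\QQ$ satisfies $-4/15\leq\alpha\leq -16/105$, and that the vertices of $\Delta$ are
\[ (\alpha,0),\quad (\alpha+9/7,0),\quad (3,7). \]
Over an algebraically closed field of characteristic $0$, there is no negative curve in $X=\Bl_e X_\Delta$.
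\end{theorem}

Many triangles that do have a negative curve are described in \cite{Geography}. As explained in \cite{GGK}, the absence of one is an inequality of Nagata type for a special finite subset of $\PP^2$. The recent proof of Nagata's conjecture \cite{OpenAI, Tevelev} concerns very general points, and we make no use of it.

Let us recall the proof in \cite{GGK}, which is the only earlier proof that we know. In characteristic $2$ the surface $X$ has two negative curves, with equations $\xi$ and $\zeta$. (Up to a monomial change of coordinates, $\xi$ appears earlier in the work of Kurano \cite[Section~3]{Kurano}, who also studied the rationality of negative curves.) The equation of a negative curve in characteristic $0$ would reduce to a polynomial in $x^{\pm1},\xi,\zeta$, and one has to show that no such polynomial lifts. The obstructions lie in a module of first cohomology groups. This module is proved to be free over $\FF_2[x^{\pm1},\xi,\zeta]$, and four of its elements are shown to be nonzero by computer, using Smith normal forms of matrices of size up to $105\times 105$. A flatness argument then excludes relations among these elements.

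We take from \cite{GGK} the two polynomials modulo $2$, the plan of lifting modulo powers of $2$, and the binomial expansion that produces the obstructions. Two observations replace the freeness theorem, the flatness argument and the machine computation. First, $\zeta$ has an explicit integral lift whose obstruction is a multiple of $\xi$. As a result, the obstruction terms all come with different powers of $\xi$, and they can be examined one at a time. Second, the curve $\xi=0$ in characteristic $2$ has the parametrization
\[ x=t^7,\qquad y=t^{-3}(1+t), \]
under which $\zeta$ becomes $(1+t+t^3)^7$. Each obstruction is then detected by the fact that the exponents of a nonzero multiple of $(1+t+t^3)^n$ do not fit in an interval of length less than $3n$.

In Section~\ref{sec-poly} we turn the theorem into a statement about integral polynomials and write down $\xi$ and $\zeta$. Section~\ref{sec-div} uses the parametrization to divide by $\xi$. The theorem is proved in Section~\ref{sec-proof}, apart from three short calculations that are done by hand in Section~\ref{sec-comp}. No result of \cite{GGK} is assumed.

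\section{The polynomials $\xi$ and $\zeta$} \label{sec-poly}

Let $A=\ZZ[x^{\pm1},y]$, and let $\mm=(x-1,y-1)\subseteq A$ be the ideal of $e$. Each quotient $A/\mm^m$ is a free $\ZZ$-module. Put $\beta=-\alpha$ and $\gamma=2/7+\alpha$, so that the base of $\Delta$ is the interval $[-\beta,1+\gamma]$. The assumption on $\alpha$ gives
\begin{equation} \label{eq-range}
\frac17<\beta\leq\frac4{15},\qquad 0<\gamma\leq\frac2{15},\qquad \beta+\gamma=\frac27.
\end{equation}

\subsection{Triangles.}

For $\lambda\in\QQ$ and $m\in\ZZ$, let $\Delta_{\lambda,m}$ be the set of $(a,b)\in\RR^2$ such that
\begin{equation} \label{eq-tri}
b\geq 0,\qquad 7a-3b\geq 7\lambda+\beta b,\qquad 7a-2b\leq 7\lambda+3m-\gamma b.
\end{equation}
This set is empty if $m<0$. Otherwise it is the translate of $\frac m3\Delta$ with lower left vertex $(\lambda,0)$, and its area is $m^2/2$. In particular, $\Delta=\Delta_{-\beta,3}$. When polynomials supported in such triangles are multiplied, the indices $(\lambda,m)$ add.

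\begin{lemma} \label{lem-F}
If $X$ has a negative curve in characteristic $0$, then for some $\lambda\in\QQ$ and $m>0$ there is an element $F\in\mm^m$ that is supported in $\Delta_{\lambda,m}$ and is not divisible by $2$ in $A$.
\end{lemma}

\begin{proof}
Let $\overline C\subseteq X_\Delta$ be the image of the negative curve, and let $m$ be its multiplicity at $e$. Since $X_\Delta$ is $\QQ$-factorial of Picard number one, we have $0<\overline C^2\leq m^2$. So $\overline C$ passes through $e$, and it is defined in the torus by a Laurent polynomial $F$. Let $\Delta'$ be the smallest triangle that has the same inner normals as $\Delta$ and contains the support of $F$. Then $\overline C$ is linearly equivalent to the torus-invariant divisor with polygon $\Delta'$, and so $2\Area(\Delta')=\overline C^2\leq m^2$ by \cite[Sections~3.4 and~5.3]{Fulton}. After multiplying $F$ by a power of $y$, the lower left vertex of $\Delta'$ has the form $(\lambda,0)$, and then $\Delta'\subseteq\Delta_{\lambda,m}$.

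For polynomials supported in $\Delta_{\lambda,m}$, vanishing to order at least $m$ at $e$ is a homogeneous linear system over $\QQ$. It has a nonzero solution over the ground field, hence also a solution in coprime integers.
\end{proof}

\subsection{Integral lifts.}

Put $u=y-1$, $v=xy^2-1$ and $w=xy^3-1=u+v+uv$. Note that $\mm=(u,v)$. Define the following elements of $A$:
\begin{align*}
\xi&=xyw^2-xu^2-v^2=x^3y^7-3x^2y^4+xy^2+3xy-x-1,\\
\eta&=\xi-x^3y^7,\\
\zeta&=v^7+xu\xi^2+2x\eta\xi=(v^7-x^7y^{14})+xy\xi^2+x\eta^2.
\end{align*}
The last equality follows from $x(\xi-\eta)^2=x^7y^{14}$. Modulo $2$, the elements $\xi$ and $\zeta$ are the polynomials of \cite[Lemmas~2.3 and~2.4]{GGK}.

The vertices of the Newton polygon of $\xi$ are $(0,0)$, $(1,0)$, $(3,7)$, both over $\ZZ$ and modulo $2$. This polygon lies in $\Delta_{-\beta,3}$ and touches all three of its sides. The Newton polygons of the three summands in the second formula for $\zeta$ have vertices
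\[ (0,0),(6,12);\qquad (1,1),(3,1),(7,15);\qquad (1,0),(3,0),(5,8). \]
All these points satisfy $7b\leq 15a\leq 45+4b$. By \eqref{eq-range} and \eqref{eq-tri}, it follows that $\zeta$ is supported in $\Delta_{0,7}$.

Modulo $\mm^3$ we have $\xi\equiv(u+v)^2-u^2-v^2=2uv$. Put $f_1=uv$. Since $\xi^2\equiv(\xi-2f_1)^2\pmod 4$, the first formula for $\zeta$ gives $\zeta-2x\eta\xi\in\mm^7+4A$. Hence there is an $f_2\in A$ such that
\begin{equation} \label{eq-lifts}
\xi-2f_1\in\mm^3,\qquad \zeta-2f_2\in\mm^7,\qquad f_2\equiv x\eta\xi\pmod 2.
\end{equation}

For fixed $(\lambda,m)$, let $B_{\lambda,m}$ be the finite set of products
\[ x^l\xi^i\zeta^j,\qquad l\in\ZZ,\quad i,j\in\ZZ_{\geq 0},\quad l-i\beta=\lambda,\quad 3i+7j=m. \]
They are all supported in $\Delta_{\lambda,m}$. Such a product is determined by its exponent $i$, and any two of these exponents are congruent modulo $7$.

\section{Division by $\xi$} \label{sec-div}

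In this section we work in $\overline A=\FF_2[x^{\pm1},y]$, keeping the same letters for the images of elements and ideals of $A$. Now $\xi\in\mm^3$ and $\zeta\in\mm^7$. The order of vanishing of $\xi$ at $e$ is exactly $3$, because $\xi(x,1)=(x-1)^3$. Let $V_{\lambda,m}\subseteq\overline A$ be the space of polynomials supported in $\Delta_{\lambda,m}$, and for $m\geq0$ put
\[ N_{\lambda,m}=V_{\lambda,m}+\mm^m. \]

\subsection{The parametrization.}

Let $p=1+t+t^3$, and define a ring homomorphism
\[ \rho:\overline A\to\FF_2[t^{\pm1}],\qquad \rho(x^ay^b)=t^{7a-3b}(1+t)^b. \]
The exponents of $\rho(x^ay^b)$ run from $7a-3b$ to $7a-2b$, which are the two quantities bounded in \eqref{eq-tri}. We have $\rho(u)=t^{-3}p$, $\rho(v)=p$ and $\rho(w)=t^{-2}p$. Therefore
\[ \rho(\mm)\subseteq(p),\qquad \rho(\xi)=\big((1+t)+t+1\big)p^2=0,\qquad \rho(\zeta)=p^7. \]
A lattice triangle with a side of lattice length $1$ has no nontrivial decomposition as a Minkowski sum of lattice polygons. Applied to the Newton polygon of $\xi$, this shows that $\xi$, which is not divisible by $y$, is irreducible in $\overline A$. The kernel of $\rho$ is a non-maximal prime ideal containing $\xi$, so $\ker\rho=(\xi)$.

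The \emph{width} of a nonzero element of $\FF_2[t^{\pm1}]$ is its highest exponent minus its lowest exponent. A nonzero multiple of $p^n$ has width at least $3n$, with equality only if it is $p^n$ times a power of $t$.

\subsection{The division lemma.}

The two parts of the next lemma correspond to Theorem~2.6 and Lemma~3.4 of \cite{GGK}. The parametrization proves both at once.

\begin{lemma} \label{lem-div}
Let $\lambda\in\QQ$ and $m\geq0$.
\begin{enumerate}
\item[(a)] The space $V_{\lambda,m}\cap\mm^m$ is spanned by $B_{\lambda,m}$.
\item[(b)] If $m\geq3$, $h\in\overline A$ and $\xi h\in N_{\lambda,m}$, then $h\in N_{\lambda+\beta,m-3}$.
\end{enumerate}
\end{lemma}

\begin{proof}
We claim that every $G\in V_{\lambda,m}$ with $p^m\mid\rho(G)$ can be written as
\begin{equation} \label{eq-div}
G=G_0+\xi G',\qquad G_0\in B_{\lambda,m}\cup\{0\},\quad G'\in V_{\lambda+\beta,m-3}.
\end{equation}
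If $\rho(G)=0$, take $G_0=0$. Otherwise $\rho(G)=t^{7\lambda}p^m$, because by \eqref{eq-tri} its exponents lie in $[7\lambda,7\lambda+3m]$. Since $\beta,\gamma>0$, the two extreme exponents can only come from the points $(\lambda,0)$ and $(\lambda+3m/7,0)$. These are therefore lattice points, and we take $G_0=x^\lambda\zeta^{m/7}$. In both cases $\rho(G-G_0)=0$, so $G-G_0=\xi G'$ for some $G'\in\overline A$. Newton polygons add under multiplication, and that of $\xi$ touches every side of $\Delta_{-\beta,3}$. Hence $G'\in V_{\lambda+\beta,m-3}$, as claimed.

For (a), apply \eqref{eq-div} to $G\in V_{\lambda,m}\cap\mm^m$. If $m<3$, then $G'=0$. Otherwise $\xi G'\in\mm^m$ gives $G'\in\mm^{m-3}$, and we conclude by induction on $m$.

For (b), choose $G\in V_{\lambda,m}$ with $G\equiv\xi h\pmod{\mm^m}$. Then $p^m\mid\rho(G)$, and \eqref{eq-div} gives $\xi(h-G')\in\mm^m$. Thus $h-G'\in\mm^{m-3}$.
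\end{proof}

\section{Proof of Theorem~\ref{thm-main}} \label{sec-proof}

We need the following facts, whose verification is postponed to Section~\ref{sec-comp}.

\begin{lemma} \label{lem-obs}
The following hold in $\overline A$ for every $j\geq0$.
\begin{enumerate}
\item[(a)] $\zeta^jf_1\notin N_{-\beta,7j+3}+(\xi)$.
\item[(b)] If $\beta<2/11$, then $\zeta^jf_1^2\notin N_{-2\beta,7j+6}+(\xi)$. If $\beta\geq2/11$, then $f_1^2\in N_{-2\beta,6}$.
\item[(c)] $\zeta^jx\eta\notin N_{\beta,7j+4}+(\xi)$.
\end{enumerate}
\end{lemma}

\begin{proposition} \label{prop-approx}
Let $F\in\mm^m\subseteq A$ be supported in $\Delta_{\lambda,m}$. For every $k\geq1$ there are integers $c_\mu$, indexed by $\mu=x^l\xi^i\zeta^j\in B_{\lambda,m}$, such that
\[ F\equiv\sum_\mu c_\mu\,\mu\pmod{2^k},\qquad ic_\mu\equiv jc_\mu\equiv0\pmod{2^{k-1}}. \]
\end{proposition}

\begin{proof}
The case $k=1$ is Lemma~\ref{lem-div}(a). Assume the statement for some $k$, and write
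\[ F=\sum_\mu c_\mu\,\mu+2^kG,\qquad ic_\mu=2^{k-1}\epsilon_\mu,\qquad jc_\mu=2^{k-1}\delta_\mu, \]
where $G\in A$ is supported in $\Delta_{\lambda,m}$. The main point is to show that all $\epsilon_\mu$ and $\delta_\mu$ are even.

By \eqref{eq-lifts}, the product $c_\mu x^l(\xi-2f_1)^i(\zeta-2f_2)^j$ lies in $\mm^m$. We expand it modulo $2^{k+1}$. For $1\leq s\leq i$ the integer
\[ c_\mu\binom is2^s=2^{k-1}\epsilon_\mu\binom{i-1}{s-1}\frac{2^s}{s} \]
is divisible by $2^k$, and it is divisible by $2^{k+1}$ if $s\geq3$. The same holds with $j$ in place of $i$. A term involving both $f_1$ and $f_2$ has a further factor of $2$, and so it vanishes. We obtain $c_\mu\,\mu\equiv2^k\Omega_\mu$ modulo $\mm^m+2^{k+1}A$, where
\[
\Omega_\mu=x^l\Big(\epsilon_\mu(i-1)\xi^{i-2}\zeta^jf_1^2+\epsilon_\mu\xi^{i-1}\zeta^jf_1
+\delta_\mu\xi^i\zeta^{j-1}f_2+\delta_\mu(j-1)\xi^i\zeta^{j-2}f_2^2\Big).
\]
(Any term with a negative power of $\xi$ or $\zeta$ has coefficient $0$.) Put $\Omega=\sum_\mu\Omega_\mu$. Since $F\in\mm^m$ and $A/\mm^m$ is torsion-free, we can divide by $2^k$ to get
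\begin{equation} \label{eq-Omega}
\Omega\equiv G\pmod{\mm^m+2A}.
\end{equation}
We now pass to $\overline A$, where \eqref{eq-Omega} implies that $\Omega\in N_{\lambda,m}$.

Suppose that $\epsilon_\mu$ or $\delta_\mu$ is odd for some $\mu=x^l\xi^i\zeta^j$, and choose such a $\mu$ with $i$ smallest. Every other nonzero summand of $\Omega$ comes from an exponent $i'\geq i+7$, so it is divisible by $\xi^{i+5}$. Using $f_2=x\eta\xi$, we find that for some $h\in\overline A$
\begin{equation} \label{eq-lead}
x^{-l}\Omega=\epsilon_\mu(i-1)\xi^{i-2}\zeta^jf_1^2+\epsilon_\mu\xi^{i-1}\zeta^jf_1+\delta_\mu\xi^{i+1}\zeta^{j-1}x\eta+\xi^{i+2}h.
\end{equation}
This element lies in $N_{-i\beta,3i+7j}$, and Lemma~\ref{lem-div}(b) allows us to cancel powers of $\xi$. There are three cases.
\begin{enumerate}
\item Let $\epsilon_\mu$ be odd, $i$ even and $\beta<2/11$. Then $i\geq2$, and cancelling $\xi^{i-2}$ contradicts Lemma~\ref{lem-obs}(b).
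\item Let $\epsilon_\mu$ be odd, and let $i$ be odd or $\beta\geq2/11$. The first term on the right of \eqref{eq-lead} is either zero or lies in $N_{-i\beta,3i+7j}$ by Lemma~\ref{lem-obs}(b). Subtracting it and cancelling $\xi^{i-1}$ contradicts Lemma~\ref{lem-obs}(a).
\item Let $\epsilon_\mu$ be even. Then $\delta_\mu$ is odd and $j\geq1$. Cancelling $\xi^{i+1}$ contradicts Lemma~\ref{lem-obs}(c), with $j-1$ in place of $j$.
\end{enumerate}

So all $\epsilon_\mu$ and $\delta_\mu$ are even, and $\Omega=0$ in $\overline A$. By \eqref{eq-Omega} and Lemma~\ref{lem-div}(a), there are integers $d_\mu$ with $G\equiv\sum_\mu d_\mu\,\mu\pmod2$. The integers $c_\mu+2^kd_\mu$ satisfy the statement for $k+1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
If $X$ has a negative curve, apply Proposition~\ref{prop-approx} to the polynomial $F$ of Lemma~\ref{lem-F}. For each $k$ some $c_\mu$ is odd, because $F$ is not divisible by $2$. For this $\mu$ both $i$ and $j$ are divisible by $2^{k-1}$. Hence the positive integer $m=3i+7j$ is divisible by $2^{k-1}$ for every $k$, which is impossible.
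\end{proof}

\section{Computations} \label{sec-comp}

It remains to verify Lemma~\ref{lem-obs}. We work over $\FF_2$. The three assertions of non-membership have the form $\zeta^jh\notin N_{-n\beta,7j+d}+(\xi)$, where
\[ (h,n,d)=(f_1,1,3),\qquad(f_1^2,2,6),\qquad(x\eta,-1,4). \]
If such an assertion fails, then $\zeta^jh\equiv G$ modulo $\mm^{7j+d}+(\xi)$ for some $G\in V_{-n\beta,7j+d}$. Applying $\rho$, we get
\[ \rho(G)=p^{7j}g,\qquad g\equiv\rho(h)\pmod{p^d}. \]
For a lattice point $(a,b)$ put $L=7a-3b$ and $R=7a-2b-21j$. The exponents of $g$ lie between the minimum of $L$ and the maximum of $R$ over the lattice points of $\Delta_{-n\beta,7j+d}$. By \eqref{eq-tri} and $7\beta+7\gamma=2$, this triangle is given by
\begin{equation} \label{eq-LR}
b\geq0,\qquad L\geq\beta(b-7n),\qquad R\leq3d-2n-\gamma(b-7n).
\end{equation}
We will use these inequalities together with \eqref{eq-range} and the congruences $b\equiv2L\equiv3R\pmod7$.

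\subsection{The element $f_1$.}

Here $R\leq7+7\gamma<8$ and $L\geq-7\beta>-2$. The value $L=-1$ would force $b\geq5$ and $-1\geq-2\beta$, which is false. So the exponents of $g$ lie in $[0,7]$.

Since $t^2+t^3+t^4=1+(1+t)p$, the element $\rho(f_1)=t^{-3}p^2$ is congruent modulo $p^3$ to
\[ g_0=(t^{-1}+1+t)p^2. \]
The lowest and highest exponents of $g_0$ are $-1$ and $7$. Thus $g-g_0$ is a nonzero multiple of $p^3$ of width at most $8$. This contradiction proves (a).

\subsection{The element $f_1^2$.}

Assume first that $\beta<2/11$. Here $R\leq14+14\gamma<16$ and $L\geq-14\beta>-3$. The value $L=-2$ would force $b\geq3$ and $-2\geq-11\beta$, which is false. So the exponents of $g$ lie in $[-1,15]$. Because we are in characteristic $2$, we have $\rho(f_1^2)\equiv g_0^2\pmod{p^6}$. The lowest and highest exponents of $g_0^2$ are $-2$ and $14$. Thus $g-g_0^2$ is a nonzero multiple of $p^6$ of width at most $17$, again a contradiction.

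Now assume that $\beta\geq2/11$. The polynomial $x+xy+x^2y^3$ has value $1$ at $e$, and both of its partial derivatives vanish there. As $f_1^2\in\mm^4$, we get
\[ f_1^2\equiv(x+xy+x^2y^3)f_1^2=(x+xy+x^2y^3)(1+y^2)(1+x^2y^4)\pmod{\mm^6}. \]
The support of the right hand side consists of $(1,3)$, $(2,5)$ and the ten points
\[ (1,0),\ (1,1),\ (1,2),\ (2,3),\ (3,4),\ (3,5),\ (3,6),\ (3,7),\ (4,7),\ (4,9). \]
We check \eqref{eq-LR} with $n=2$, $d=6$ and $j=0$. All twelve points have $b\leq14$ and $R\leq14$, and the last ten have $L\geq0$. For $(1,3)$ and $(2,5)$ the condition on $L$ reads $-2\geq-11\beta$ and $-1\geq-9\beta$, and both hold. Hence $f_1^2\in N_{-2\beta,6}$, which completes (b).

\subsection{The element $x\eta$.}

Here $L\geq\beta(b+7)>1$ and $R\leq14-\gamma(b+7)<14$, so the exponents of $g$ lie in $[2,13]$. On the other hand,
\[ \rho(x\eta)=\rho(x^4y^7)=t^7(1+t)^7=t^7+t^8+\cdots+t^{14}. \]
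Thus $g-\rho(x\eta)$ is a nonzero multiple of $p^4$ with exponents in $[2,14]$. It must equal $t^2p^4=t^2+t^6+t^{14}$, and so
\[ g=t^2+t^6+t^7+\cdots+t^{13}. \]
The triangle therefore contains a lattice point with $L=2$ and a lattice point with $R=13$. Each of them has $b\geq4$. By \eqref{eq-LR}, the first gives $\beta\leq2/11$ and the second gives $\gamma\leq1/11$. But $\beta+\gamma=2/7>3/11$. This proves (c). \qed

\end{document}
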